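\documentclass[preprint,11pt,sort&compress]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\EFe}{E_{\rm Fe}}
\begin{document}
\begin{frontmatter}

\title{\textbf{Density dependent quark mass model with an arbitrary mass function:\\ Exact stability window and two-solar-mass strange stars without repulsion}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The thermodynamically consistent density dependent quark mass model is treated analytically for an arbitrary flavor-blind mass function. We obtain its stability window exactly and derive a condition on the equation of state which guarantees that the quark masses decrease with density. We then construct a mass function that decreases monotonically, diverges at low density and vanishes at high density, and for which strange matter is causal and absolutely stable. It supports an exact, radially stable star of $2.03\,M_\odot$, and we prove that $10.6<R_{1.4}<11.6$ km. At such radii the usual two-parameter mass formula was found to reach about $1.83\,M_\odot$, and decreasing power laws were found to stay below $1.8\,M_\odot$ unless a repulsive interaction is added. Neither limit is a property of the model itself.
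\end{abstract}
\end{frontmatter}

\section{Introduction}

Cold matter at a few times the nuclear saturation density is still out of reach of first-principles QCD, and its description relies on effective models. One of the simplest treats the quarks as free fermions whose masses depend on the baryon density $n$ \cite{Fowler,Chakrabarty}. A thermodynamically consistent version was formulated by Xia et al.\ \cite{Xia}, who added to each current mass the term
\begin{equation}
m_I(n)=\frac{D}{n^{1/3}}+C\,n^{1/3}.
\label{CD}
\end{equation}

If strange quark matter (SQM) is the ground state of the strong interaction \cite{Bodmer,Witten}, the model should describe the observed pulsars of about $2\,M_\odot$ \cite{Antoniadis,Fonseca}. Backes et al.\ \cite{Backes} mapped numerically the values of $C$ and $D$ for which SQM is stable and two-flavor quark matter (2QM) is not. They found masses up to $2.37\,M_\odot$, but with a radius $R_{1.4}=15.53$ km for the $1.4\,M_\odot$ star. No parameter set combined $2\,M_\odot$ with the radii inferred from GW170817 \cite{Capano}, for which they quote 10.4--11.6 km and also the weaker limit of 11.9 km. One of their best sets gives $1.83\,M_\odot$ with $R_{1.4}=11.57$ km.

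Later studies of Eq.~(\ref{CD}) include a Bayesian analysis \cite{daSilva} and Ref.~\cite{Chen}, where $C=0.69$ gives a maximum mass of $2.07\,M_\odot$ with a radius of 13.22 km. A positive $C$, however, makes the quark masses grow without bound. Heavy stars have also been obtained with a further term in the mass formula \cite{Issifu}, with isospin dependent masses \cite{ChuChen} and with an excluded volume \cite{LG2024}. Flavor dependent masses are under study as well \cite{Teruya}.

The original idea of the model is a mass that decreases from confinement to asymptotic freedom. Such masses gave heavy stars in older thermodynamic treatments \cite{Torres}, which Ref.~\cite{Backes} discards as inconsistent. In a consistent treatment of the decreasing power laws, Lugones and Grunfeld \cite{LG2025} found that, without repulsion, the maximum mass depends only on the energy per baryon $\mu_R$ at zero pressure:
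\begin{equation}
M_{\max}\simeq\left(5.1098-3.5154\,\frac{\mu_R}{930\ {\rm MeV}}\right)M_\odot .
\label{LG}
\end{equation}
This gives 1.60--1.79 $M_\odot$ over their window, and the bag model follows the same relation. It would thus seem that two solar masses require an additional ingredient.

Here we show that they do not. We leave $m_I(n)$ arbitrary, determine the stability window for all such functions at once, and construct a strictly decreasing one with $M_{\max}>2.03\,M_\odot$ and $10.6<R_{1.4}<11.6$ km. No numerical integration is used, and every number we derive is the value of a closed expression. Two of our tools have been used in this context before. A given energy density was inverted for an equivalent quark mass in, e.g., Ref.~\cite{Jin}, and the Tolman IV solution \cite{Tolman} was fitted to individual bag model stars in Ref.~\cite{Avellar}. To our knowledge, the general window, the monotonicity condition and the resulting stellar model are new.

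Section~\ref{sec:formalism} puts the model in variational form and derives the monotonicity condition. Section~\ref{sec:results} presents the stability window, the equation of state (EOS) and the stellar properties, and Section~\ref{sec:final} compares them with earlier results. Three longer estimates are proved in \ref{app}.

\section{Formalism at zero temperature}
\label{sec:formalism}

The quark masses are $m_i=m_{i0}+m_I(n)$, with $i=u,d,s$. By a \emph{mass function} we mean any continuously differentiable $m_I(n)\ge0$. As in Ref.~\cite{Backes}, $m_{u0}=5$ MeV and $m_{d0}=10$ MeV, and we allow $10<m_{s0}\le100$ MeV. The energy density has the free gas form \cite{Xia},
\begin{equation}
\varepsilon=\sum_i\frac{g_i}{2\pi^2}\int_0^{\nu_i}\sqrt{p^2+m_i^2}\;p^2\,dp,
\qquad n_i=\frac{g_i\nu_i^3}{6\pi^2},
\label{eps}
\end{equation}
with $g_i=6$ for quarks and $g_e=2$ for electrons. We write $Y_i=n_i/n$ and
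\begin{equation}
k=(\pi^2n)^{1/3},\qquad K=\tfrac94\,k .
\end{equation}
Then $\nu_i=Y_i^{1/3}k$ for the quarks, and $K$ is the energy per baryon of three equally populated massless flavors.

\subsection{Pure quark matter and stellar matter}

Fix $n$ and a value $m$ of $m_I$. For stellar matter, let $\cE_3(n,m)$ be the minimum of $\varepsilon/n$ over all $Y_i\ge0$ with
\begin{equation}
Y_u+Y_d+Y_s=3,\qquad Y_u=1+Y_e ,
\end{equation}
the second condition being charge neutrality. Let $\cE_2(n,m)\ge\cE_3(n,m)$ be the minimum with $Y_s=0$. Since $\varepsilon$ is strictly convex in the $Y_i$, the minimizer is unique. It satisfies the $\beta$-equilibrium conditions $\mu_u^*+\mu_e=\mu_d^*=\mu_s^*$ for the species present, where $\mu_i^*=(\nu_i^2+m_i^2)^{1/2}$. Dropping the electrons and the neutrality condition gives the pure quark matter of Ref.~\cite{Backes}. This section and Eqs.~(\ref{window})--(\ref{param}) hold in both cases, and the remainder refers to stellar matter.

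Because the minimizer is unique, $\cE_f$ ($f=2,3$) is continuously differentiable and its derivatives can be taken at fixed $Y_i$:
\begin{equation}
n^2\,\partial_n\cE_f=P_F>0,\qquad n\,\partial_m\cE_f=\rho_S>0 .
\label{env}
\end{equation}
Here $P_F$ is the free gas pressure and $\rho_S$ is the total quark scalar density. The energy per baryon of SQM is $E(n)=\cE_3(n,m_I(n))$, and its pressure is
\begin{equation}
P=n^2E'(n)=P_F+n\rho_S\,m_I'(n).
\label{pressure}
\end{equation}
This is the pressure of Refs.~\cite{Xia,Backes}, and it vanishes at the minimum of $E$, as thermodynamic consistency requires. If $m_I$ decreases, the interaction lowers the pressure below $P_F$ at every density. In this sense a decreasing mass function contains no repulsion.

\subsection{From the equation of state to the mass function}

As $m$ grows from zero, $\cE_3(n,m)$ increases strictly and without bound. By the implicit function theorem, a continuously differentiable $E(n)$ therefore comes from a mass function if and only if
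\begin{equation}
E(n)\ge\cE_3(n,0)\quad\text{for all }n,
\label{realize}
\end{equation}
and that mass function is unique.

We need to know when it decreases, without solving for it. Let $e=(p^2+m_i^2)^{1/2}$, and let $\int$ denote the sum over all occupied states per unit volume. Then $\varepsilon=\int e$ and $3P_F=\int p^2/e$. Convexity gives $\int p\ge\frac34nk\sum_{i=u,d,s}Y_i^{4/3}\ge nK$. By the Cauchy--Schwarz inequality,
\begin{equation}
3P_F\,\varepsilon\ge\Big(\int p\Big)^2\ge(nK)^2 .
\label{CS}
\end{equation}
Now define
\begin{equation}
W(n)=E^2-K^2,\qquad\text{so that}\qquad nW'=\frac{2}{3n^2}\left[3P\varepsilon-(nK)^2\right].
\label{W}
\end{equation}
If $W'<0$, Eqs.~(\ref{CS}) and (\ref{W}) give $P<P_F$. Hence, by Eq.~(\ref{pressure}),
\begin{equation}
W'(n)<0\quad\Longrightarrow\quad m_I'(n)<0 .
\label{test}
\end{equation}
This condition involves neither the current masses nor the composition.

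\section{Results and discussion}
\label{sec:results}

We use the stability criteria of Ref.~\cite{Backes}. With $\EFe=930$ MeV, a mass function lies in the stability window if
\begin{equation}
E(n)\le\EFe\ \text{ for some }n,\qquad \cE_2(n,m_I(n))>\EFe\ \text{ for all }n .
\label{BW}
\end{equation}

\subsection{The stability window}

Define the critical masses $m_f^c(n)$ by $\cE_f(n,m_f^c)=\EFe$, and set $m_f^c=-\infty$ where there is no solution $m\ge0$. These two curves depend only on the current masses. By Eq.~(\ref{env}), the criteria (\ref{BW}) are equivalent to
\begin{equation}
m_I(n)\le m_3^c(n)\ \text{ for some }n,\qquad m_I(n)>m_2^c(n)\ \text{ for all }n .
\label{window}
\end{equation}
One pair of curves thus gives the window of every flavor-blind mass formula.

For Eq.~(\ref{CD}) with $D>0$, used at the densities where $m_I\ge0$, we multiply by $n^{1/3}$ and obtain
\begin{equation}
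D_2(C)<D\le D_3(C),\qquad D_f(C)=\max_n\left[n^{1/3}m_f^c(n)-C\,n^{2/3}\right].
\label{legendre}
\end{equation}
The maximum is attained, because the bracket is positive for small $n$, vanishes as $n\to0$, and is finite only on a bounded range of $n$. Both edges of the window are maxima of linear functions, so they are convex, decreasing functions of $C$. At an interior maximum the curve (\ref{CD}) is tangent to $m_f^c$, whose slope is $-P_F/(n\rho_S)$. The edges then lie on the parametric curves
\begin{equation}
C=\frac{m_f^c-3P_F/\rho_S}{2n^{1/3}},\qquad D=\frac{n^{1/3}}{2}\left(m_f^c+\frac{3P_F}{\rho_S}\right),
\label{param}
\end{equation}
and no scan of the $(C,D)$ plane is needed.

Equation~(\ref{window}) also bounds the surface density $n_R$ of a strange star, which is the density at which $E$ is minimal. There $m_2^c<m_I\le m_3^c$, so
\begin{equation}
n_R\ge n_*\equiv\inf\{n:\ m_3^c(n)>m_2^c(n)\}
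\label{nstar}
\end{equation}
for every mass function in the window. The bound is sharp. If $m_3^c>m_2^c\ge0$ at some density, any $E(n)$ that obeys Eq.~(\ref{realize}) and has a unique global minimum $\EFe$ at that density satisfies Eq.~(\ref{BW}).

To estimate $n_*$, note that $m_3^c>m_2^c$ requires strange quarks in the minimizer at $m=m_2^c$. This needs $\nu_d^2>m_s^2-m_d^2$, where $\nu_d\le2^{1/3}k$. The trial composition $(Y_u,Y_d)=(1,2)$ and Jensen's inequality give $\cE_2\le3[(m+10)^2+0.835k^2]^{1/2}$, with all quantities in MeV. This is a lower bound on $m_2^c$, and it leads to the necessary condition
\begin{equation}
2^{2/3}k^2>(m_{s0}-10)\left[2\sqrt{310^2-0.835k^2}+m_{s0}-10\right].
\end{equation}
The condition fails for $k\le164$ MeV if $m_{s0}=80$ MeV, and for $k\le185$ MeV if $m_{s0}=100$ MeV. Hence $n_*>0.058$ fm$^{-3}$ and $n_*>0.083$ fm$^{-3}$, respectively. Since $\cE_3\ge3m$, the window of Eq.~(\ref{CD}) also closes at a finite value of $C$, below $(310\ {\rm MeV})/n_*^{1/3}$.

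To test a given EOS against the second criterion in Eq.~(\ref{BW}), we use an explicit estimate proved in \ref{app:2QM}. In MeV, let
\begin{align}
\hat m(k)&=\tfrac13\left[\sqrt{930^2-(2.637k)^2}-24\right],\nonumber\\
\Delta(k)&=\tfrac12\left[\sqrt{1.444k^2+(\hat m+10)^2}-\sqrt{0.378k^2+(\hat m+m_{s0})^2}\right].
\label{Delta}
\end{align}
If $k\ge k_1\ge200$ MeV and $\Delta(k_1)>0$, then
\begin{equation}
\cE_2(n,m)\le\EFe\quad\Longrightarrow\quad\cE_3(n,m)\le\EFe-\Delta(k_1).
\label{gap}
\end{equation}
The values we need are
\begin{equation}
\begin{aligned}
&\Delta(244)>10.2,\quad\Delta(251)>13.5&&\text{for }m_{s0}\le100,\\
&\Delta(253)>23.3&&\text{for }m_{s0}\le80 .
\end{aligned}
\label{gapvalues}
\end{equation}

\subsection{An equation of state with a decreasing quark mass}

Let $\varepsilon_R$ and $\mu_R$ be the energy density and the energy per baryon at zero pressure. We set $n_R=\varepsilon_R/\mu_R$, $x=n/n_R$ and $a=K_R^2/\mu_R^2$, where a subscript $R$ denotes the value at $n_R$. The EOS has three branches.

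The middle branch covers $1\le x\le x_c=9\sqrt2/4$. It is given in terms of a parameter $\xi$ that runs from 3 down to 1:
\begin{equation}
x=\frac{9(1+\xi)^{3/2}}{8\xi^2},\qquad
P=\frac{3\varepsilon_R}{8}\,\frac{3-\xi}{\xi},\qquad
\varepsilon=\frac{3\varepsilon_R}{8}\left(1+\frac3\xi+\frac6{\xi^2}\right).
\label{mid}
\end{equation}
Eliminating $\xi$ gives $\varepsilon=\varepsilon_R+\frac73P+\frac{16}9P^2/\varepsilon_R$. The baryon chemical potential is $\mu=(\varepsilon+P)/n=2\mu_R/\sqrt{1+\xi}$. One checks that $dP=n\,d\mu$, so $E=\varepsilon/n$ satisfies $P=n^2E'$.

The other two branches are
\begin{align}
E&=\mu_R\left[1+b\,(1-x)^2/x\right], && x\le1,\label{low}\\
E^2&=K^2+W_\infty+(W_c-W_\infty)(k_c/k)^\gamma, && x\ge x_c ,\label{high}
\end{align}
where a subscript $c$ denotes the value at $x_c$, and
\begin{equation}
W_\infty=\frac{27}{8}S,\qquad S=\sum_{i=u,d,s}m_{i0}^2,\qquad
\gamma=\frac{2K_c^2-\frac65E_c^2}{W_c-W_\infty}.
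\end{equation}
Since $d\ln E/d\ln k=3P/\varepsilon$ equals $3/5$ at $\xi=1$, this choice of $\gamma$ makes $E'$ continuous at $x_c$. At $x=1$, $E'$ vanishes on both sides. We consider the two parameter sets of Table~\ref{tab}.

\begin{table}[h]
\centering
\begin{tabular}{l|c|c}
\hline\hline
 & Set A & Set B\\ \hline
$m_{s0}$ (MeV) & $\le100$ & $\le80$\\
$\mu_R$ (MeV) & 917 & 907\\
$\varepsilon_R$ (MeV\,fm$^{-3}$) & 208 & 199\\
$b$ & 1/2 & 40\\ \hline
$k_R$ (MeV) & 258.14 & 255.29\\
$a$ & 0.40117 & 0.40107\\ \hline
$M_T$ ($M_\odot$) & 2.035 & 2.081\\
$R_T$ (km) & 12.02 & 12.29\\
$R_{1.4}$ (km) & between 10.6 and 11.6 & between 10.7 and 11.8\\ \hline\hline
\end{tabular}
\caption{Parameters of the EOS, the mass $M_T$ and radius $R_T$ of the exact star, and the proved bounds on the canonical radius.}
\label{tab}
\end{table}

\medskip\noindent\textbf{Main result.} \emph{For either set, the EOS (\ref{mid})--(\ref{high}) comes from a mass function with the following properties.}
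\begin{enumerate}
\item[(i)] \emph{$m_I'<0$ at all densities, $m_I\to\infty$ as $n\to0$, and $m_I\to0$ as $n\to\infty$.}
\item[(ii)] \emph{SQM is absolutely stable and 2QM is not.}
\item[(iii)] \emph{The sound speed obeys $1/5\le c_s^2<1/2$ wherever $P>0$. Set A is causal at all densities.}
\item[(iv)] \emph{There is a radially stable star of mass $M_T$ and radius $R_T$, so $M_{\max}\ge M_T$.}
\item[(v)] \emph{The first star of $1.4\,M_\odot$ on the sequence of increasing central pressure has a radius within the bounds of Table~\ref{tab}.}
\end{enumerate}

We prove (i)--(iii) here, and (iv) and (v) in Section~\ref{sec:stars}.

\paragraph{$W$ decreases}
For $x\le1$, $E$ decreases while $K$ grows, so $W'<0$. On the middle branch, Eq.~(\ref{mid}) gives
\begin{equation}
\frac{3P\varepsilon}{(nK)^2}=\frac{\varphi(\xi)}{a},\qquad
\varphi(\xi)=\frac{4}{3^{7/3}}\,\frac{(18+3\xi-\xi^3)\,\xi^{7/3}}{(1+\xi)^4}.
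\end{equation}
The function $\ln\varphi$ is concave on $[1,3)$. Indeed, the cubic is positive and concave there, and $4/(1+\xi)^2\le9/(4\xi^2)<7/(3\xi^2)$. The slope of $\ln\varphi$ is $0.0036$ at $\xi=1.25$ and $-0.0072$ at $\xi=1.26$, and $\varphi(1.25)=0.40065$. Hence $\varphi<0.4007<a$, and $W'<0$ by Eq.~(\ref{W}).

At $x_c$ we have $E_c^2=\frac{25}{18}\mu_R^2$ and $0.867<K_c^2/\mu_R^2<0.868$, while $W_\infty<0.042\mu_R^2$. It follows that $W_c-W_\infty>0.47\mu_R^2$ and $0<\gamma<0.15$. So $W'<0$ on the last branch too.

\paragraph{The mass function}
The trial composition $Y_u=Y_d=Y_s=1$ and the inequality $e\le p+m_i^2/2p$ give $\cE_3(n,0)\le K+3S/4k$, that is,
\begin{equation}
\cE_3(n,0)^2\le K^2+W_\infty+(3S/4k)^2 .
\end{equation}
For $k\ge k_R$, the preceding paragraph shows that $W-W_\infty>0.47\mu_R^2(k_R/k)^2$. This exceeds $(3S/4k)^2$, because $3S/4k_R<30$ MeV. For $k<k_R$ we have $E>\mu_R>\cE_3(n_R,0)>\cE_3(n,0)$. Equation~(\ref{realize}) therefore holds, the mass function exists, and $m_I'<0$ by Eq.~(\ref{test}).

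As $n\to0$, $E$ diverges, and so does $m_I$. As $n\to\infty$, $m_I$ decreases to some $m_\infty\ge0$. In that limit the composition becomes flavor symmetric, and at fixed $m$
\begin{equation}
\cE_3(n,m)=K+\frac3{4k}\sum_{i=u,d,s}(m_{i0}+m)^2+o(1/k).
\end{equation}
Since $E\ge\cE_3(n,m_\infty)$ and $W\to27S/8$, we must have $m_\infty=0$. This proves (i).

\paragraph{Stability}
The minimum of $E$ is $\mu_R<\EFe$, so SQM is absolutely stable. Suppose that $\cE_2(n,m_I(n))\le\EFe$ at some density. Then $E\le\EFe$ there as well.

For set A, Eq.~(\ref{low}) gives $E>930$ MeV for $k\le244$ MeV, so $k>244$ MeV. Equations~(\ref{gap}) and (\ref{gapvalues}) then give $E<919.8$ MeV. But $E>920$ MeV for $k\le251$ MeV, so $k>251$ MeV. A second use of Eq.~(\ref{gap}) gives $E<916.5$ MeV, which is below the minimum of $E$.

For set B, $E>933$ MeV for $k\le253$ MeV, so $k>253$ MeV. Equation~(\ref{gap}) gives $E<906.7$ MeV, again below the minimum. These contradictions prove (ii).

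\paragraph{Sound speed}
On the middle branch $c_s^2=dP/d\varepsilon=\xi/(\xi+4)$, which falls from $3/7$ to $1/5$. On the last branch let $\lambda=d\ln E/d\ln k$, and let a dot denote $d/d\ln k$. From $P=\lambda\varepsilon/3$ and $\dot\varepsilon=(3+\lambda)\varepsilon$ we get
\begin{equation}
c_s^2=\frac\lambda3+\frac{\dot\lambda}{9+3\lambda}.
\end{equation}
By Eq.~(\ref{high}), $E^2$ is a sum of the powers $k^2$, $k^0$ and $k^{-\gamma}$ with positive coefficients. If the three terms are taken as weights, $2\lambda$ is the mean of the exponents and $2\dot\lambda$ is their variance. Thus $3/5\le\lambda<1$ and $0\le\dot\lambda\le(2+\gamma)^2/8$, which gives $1/5\le c_s^2<1/2$.

The branch $x<1$ has negative pressure and does not occur in stars. For set A it reads $P=\varepsilon-\varepsilon_R$ and is causal, whereas for set B it is not. This proves (iii).

\subsection{Stellar properties}
\label{sec:stars}

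We now set $G=1$, so that $1\ {\rm MeV\,fm^{-3}}=1.32383\times10^{-6}$ km$^{-2}$ and $M_\odot=1.47663$ km. For a static star with metric coefficients $e^{2\Phi}$ and $e^{2\Lambda}=(1-2\cM/r)^{-1}$, the Tolman--Oppenheimer--Volkoff equations \cite{Tolman,OV} are
\begin{equation}
\cM'=4\pi r^2\varepsilon,\qquad
\Phi'=\frac{\cM+4\pi r^3P}{r(r-2\cM)},\qquad
\mu\,e^{\Phi}={\rm const}.
\label{TOV}
\end{equation}
Let $R_T=(8\pi\varepsilon_R)^{-1/2}$ and $z=r^2/R_T^2$. Direct substitution shows that, for the EOS (\ref{mid}), they are solved on $0\le z\le1$ by
\begin{equation}
\xi=1+2z,\qquad e^{2\Phi}=\frac{1+z}{4},\qquad
\frac{\cM}{r}=\frac{z(5+z)}{8(1+2z)} .
\label{star}
\end{equation}
This is a member of the Tolman IV family. The pressure falls from $3\varepsilon_R/4$ at the center to zero at $r=R_T$, where the metric matches the Schwarzschild solution with mass $M_T=R_T/4$. These are the values in Table~\ref{tab}. In \ref{app:radial} we show that all radial modes of this star have $\omega^2>0$, which proves (iv).

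The EOS is now fixed, and the lighter stars of the same sequence are not of Tolman IV form. Their radii can still be bounded. For any star of mass $M$ and radius $R$, let $\kappa=2M/(R-2M)$. We show in \ref{app:radius} that, for $\kappa\le1$,
\begin{equation}
M\ge\frac{R^3}{6R_T^2}\left(1+\frac{7\kappa}{30}+\frac{9\kappa^2}{140}\right),
\label{upper}
\end{equation}
and that the right side increases with $R$ at fixed $M$. Take $M=1.4\,M_\odot=2.0673$ km. The right side equals 2.0685 km for set A at $R=11.6$ km, and 2.0752 km for set B at $R=11.8$ km. Both values exceed $M$, so these and all larger radii are excluded.

The same appendix shows that the first star of this mass has a mean energy density below $3\varepsilon_R/2$. Therefore
\begin{equation}
R_{1.4}>\left(4R_T^2M\right)^{1/3},
\label{lower}
\end{equation}
which is 10.61 km for set A and 10.77 km for set B. This proves (v).

Set A thus exceeds the mass of PSR J0348+0432, $2.01\pm0.04\,M_\odot$ \cite{Antoniadis}, and lies inside the narrower radius range quoted in Ref.~\cite{Backes}. Set B reaches the mass of PSR J0740+6620, $2.08\pm0.07\,M_\odot$ \cite{Fonseca}, with $R_{1.4}$ below 11.9 km. Its radius at that mass, 12.29 km, agrees with the measured $12.49^{+1.28}_{-0.88}$ km \cite{Salmi}.

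The shape of the mass function can be read from $\sqrt W/3$, which is roughly the mean quark mass. For set A it falls only from 237 MeV at the surface to 221 MeV at the center of the star (\ref{star}), while the density more than triples. The mass has to drop quickly at the surface for the pressure to vanish there. Inside the star it is nearly constant, so little pressure is lost to the last term of Eq.~(\ref{pressure}). A single power law ties these two slopes together.

If the mass function is allowed to grow, as it is in Eq.~(\ref{CD}), the model reaches the causal limit. Take $E=\frac12\EFe(x+1/x)$ at all densities, with $\varepsilon_R=240$ MeV\,fm$^{-3}$. From $e\le p+m_i$ and $x^{1/3}\le(2+x)/3$ we find, in MeV,
\begin{equation}
\cE_3(n,0)\le607x^{1/3}+115\le520+203x<E ,
\end{equation}
so Eq.~(\ref{realize}) holds. We have $\cE_2\ge E>\EFe$ for $x\ne1$, and Eq.~(\ref{gap}) gives $\cE_2>\EFe$ at $x=1$. This mass function therefore lies in the window. Its EOS is $P=\varepsilon-\varepsilon_R$, the stiffest causal one, whose maximum mass is known to be $4.09\,(150\ {\rm MeV\,fm^{-3}}/\varepsilon_R)^{1/2}M_\odot$ \cite{Koranda,LP}. This gives $3.23\,M_\odot$, while $\varepsilon\ge\varepsilon_R$ implies $R_{1.4}<11.6$ km.

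\section{Final remarks}
\label{sec:final}

We have studied the model of Refs.~\cite{Xia,Backes} without fixing the form of its mass function. Its stability window is set by two universal curves, which give the edges in the $(C,D)$ plane and a sharp lower bound on the surface density of strange stars.

The conflict between two solar masses and a small canonical radius reported in Ref.~\cite{Backes} comes from the formula (\ref{CD}) and not from the model. With the same current masses, thermodynamics and stability criteria, the maximum mass for $R_{1.4}<11.6$ km rises from about $1.83\,M_\odot$ to at least $2.03\,M_\odot$ for a decreasing mass function, and to $3.2\,M_\odot$ for an unrestricted one. The decreasing solution needs no excluded volume, vector interaction, pairing or isospin dependence. It also shows that the relation (\ref{LG}) does not extend to all decreasing mass functions. At $\mu_R=917$ MeV that relation, fitted with slightly different light quark masses, gives $1.64\,M_\odot$, and our star is 24\% heavier.

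The mass function was constructed for this purpose and is not derived from QCD. We do not claim that it is the best decreasing one, and the largest mass attainable in that class remains to be found. The radius range of Ref.~\cite{Capano} was inferred for nucleonic stars, and we have used it as a benchmark, following Ref.~\cite{Backes}. A direct comparison with GW170817 requires the tidal deformability, which we have not computed.

\appendix
\section{Analytic estimates for quark matter and strange stars}
\label{app}

\subsection{Two-flavor quark matter}
\label{app:2QM}

We prove Eq.~(\ref{gap}), with all quantities in MeV. In the two-flavor minimizer $Y_u=1+Y_e$ and $Y_d=2-Y_e$, so $\nu_u\ge k$ and $\nu_d\le2^{1/3}k$. If electrons are present, the triangle inequality gives
\[
\nu_e\le\mu_d^*-\mu_u^*\le(2^{1/3}-1)k+5\le0.285k
\]
for $k\ge200$. Hence $Y_e=\nu_e^3/3k^3<0.01$.

Per baryon, the quark momenta then add up to at least $\frac34k\,(1.01^{4/3}+1.99^{4/3})>2.637k$, and the quark masses to at least $3m+24$. Minkowski's inequality gives
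\[
\cE_2^2\ge(2.637k)^2+(3m+24)^2 .
\]
Thus $\cE_2\le930$ and $k\ge k_1$ imply $m\le\hat m(k_1)$.

Now remove half a $d$ quark per baryon from the top of the Fermi sea and replace it with half an $s$ quark. This preserves baryon number and charge. The removed quarks have a mean momentum of at least
\[
2k\int_{1.49}^{1.99}t^{1/3}dt>\sqrt{1.444}\;k ,
\]
and the added ones have a mean squared momentum $\frac35\,2^{-2/3}k^2<0.378k^2$. The energy $e$ is convex in $p$ and concave in $p^2$, so Jensen's inequality gives
\[
\cE_2-\cE_3\ge\tfrac12(A-B),\qquad A=\sqrt{1.444k^2+m_d^2},\qquad B=\sqrt{0.378k^2+m_s^2}.
\]
Wherever $A>B$, the inequality $m_s>m_d$ implies
\[
\partial_m(A-B)=\frac{m_d}{A}-\frac{m_s}{B}<0,\qquad
k\,\partial_k(A-B)=A-B+\frac{m_s^2}{B}-\frac{m_d^2}{A}>0 .
\]
At $k=k_1$ and $m=\hat m(k_1)$ we have $\frac12(A-B)=\Delta(k_1)>0$. Raising $k$ and lowering $m$ can only increase this value, which proves Eq.~(\ref{gap}). Finally, $\Delta$ decreases with $m_{s0}$, so it suffices to evaluate Eq.~(\ref{gapvalues}) at the largest $m_{s0}$ in each range.

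\subsection{Radial stability}
\label{app:radial}

By Chandrasekhar's variational principle \cite{Chandra,MTW}, all radial modes have $\omega^2>0$ if
\[
Q[\zeta]=\int_0^{R}w\left(c_s^2\zeta'^2-V\zeta^2\right)dr>0
\]
for every nonzero $\zeta$ with $\zeta=O(r^3)$ at the center. Here $\zeta$ is the displacement multiplied by $r^2e^{-\Phi}$, and
\[
w=\frac{(\varepsilon+P)\,e^{\Lambda+3\Phi}}{r^2},\qquad
V=\Phi'^2+\frac{4\Phi'}{r}-8\pi Pe^{2\Lambda}.
\]
We use the classical method of completing the square. For any smooth $y(r)$ with $y(R)=0$, an integration by parts gives
\begin{equation}
Q=\int_0^Rw\,c_s^2\left(\zeta'-\frac{y\,\zeta}{c_s^2r}\right)^2dr-\int_0^R\frac{w}{r^2}\,L\,\zeta^2dr,
\label{square}
\end{equation}
where
\[
L=ry'+\left(\frac{rw'}{w}-1\right)y+\frac{y^2}{c_s^2}+r^2V .
\]
It is therefore enough to find one $y$ for which $L<0$ when $r>0$.

For the star (\ref{star}), $c_s^2=(1+2z)/(5+2z)$ and
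\begin{align*}
\frac{rw'}{w}&=-2+\frac{4z}{1+z}-\frac{6z}{1+2z}+\frac{z}{4-z},\\
r^2V&=\frac{z^2}{(1+z)^2}+\frac{4z}{1+z}-\frac{3z(1-z)}{(4-z)(1+z)} .
\end{align*}
Choosing $y=\frac35(1-z^2)$ and using $r\,d/dr=2z\,d/dz$, we obtain
\begin{align*}
L&=-\frac{z\,N(z)}{25(1+2z)(4-z)(1+z)^2},\\
N(z)&=68-216z+93z^2+610z^3-165z^4-282z^5+9z^6+18z^7 .
\end{align*}
On $[0,1]$ we have $N\ge68-216z+93z^2+163z^3$. This cubic is convex there, with value $29/8$ and slope $-3/4$ at $z=1/2$, so $N\ge13/4$. Hence $L<0$ and $Q>0$.

\subsection{The radius of the canonical star}
\label{app:radius}

We follow Buchdahl's method \cite{Buchdahl}. By Eqs.~(\ref{TOV}), the function $\psi=r^{-1}e^{-\Lambda}(e^\Phi)'$ satisfies
\[
\psi'=e^{\Phi+\Lambda}\left(\cM/r^3\right)',\qquad\psi(R)=M/R^3 .
\]
The ratio $\cM/r^3$ decreases outward, because $\varepsilon$ does. Also, $e^{\Phi+\Lambda}$ increases outward to the value 1 at the surface. Integrating inward gives
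\begin{equation}
M/R^3\le\psi\le\cM/r^3 .
\label{psi}
\end{equation}
Below we write $\sigma=r/R$ and $\beta=M/R$, and we use $\mu_R/\mu=e^\Phi/\sqrt{1-2\beta}$.

\paragraph{Upper bound}
The left inequality in Eq.~(\ref{psi}), together with $e^{-2\Lambda}\le1-2\beta\sigma^2$, integrates to
\[
1-\frac{\mu_R}{\mu}\ge\delta\equiv\tfrac12\left[\sqrt{1+\kappa(1-\sigma^2)}-1\right].
\]
Hence $\mu/\mu_R\ge1+\delta+\delta^2=1+\eta$, where $\eta=\kappa(1-\sigma^2)/4$.

On the middle branch $1/\xi=\mu^2/(4\mu_R^2-\mu^2)$, so $\varepsilon$ is a power series in $\mu$ with nonnegative coefficients. The first two derivatives of $\varepsilon/\varepsilon_R$ with respect to $\mu/\mu_R$ at the surface are $7/3$ and $9$. For $\kappa\le1$ the value $(1+\eta)\mu_R$ lies on that branch. Since $\varepsilon$ increases with $\mu$ throughout the star,
\[
\varepsilon/\varepsilon_R\ge1+\tfrac73\eta+\tfrac92\eta^2 .
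\]
The volume averages of $1-\sigma^2$ and of its square are $2/5$ and $8/35$, and Eq.~(\ref{upper}) follows. Let $F(\kappa)$ be the bracket in that equation. At fixed $M$, the derivative of $R^3F$ with respect to $R$ is $R^2[3F-\kappa(1+\kappa)F']$, which is positive for $\kappa\le1$.

\paragraph{Lower bound}
Let the central pressure grow from 0 to $3\varepsilon_R/4$. The mass varies continuously from 0 to $M_T$, and the mean energy density $\bar\varepsilon=3M/4\pi R^3$ varies continuously from $\varepsilon_R$. Suppose that the first star of $1.4\,M_\odot$ has $\bar\varepsilon\ge3\varepsilon_R/2$. Then some star of the sequence has
\[
M\le1.4\,M_\odot,\qquad\bar\varepsilon=\tfrac32\varepsilon_R,\qquad\varepsilon_R\le\varepsilon(r)\le\tfrac{15}4\varepsilon_R .
\]
For this star $\beta=(M/2R_T)^{2/3}<0.195$, so $\beta/(1-2\beta)<8/25$. The bounds on $\varepsilon$ give
\[
\frac{\cM}{M}\le\min\left\{\frac52\sigma^3,\ \frac{1+2\sigma^3}{3}\right\}\le\sigma ,
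\]
and therefore $e^{-2\Lambda}\ge1-2\beta$. The right inequality in Eq.~(\ref{psi}) now integrates to
\[
1-\frac{\mu_R}{\mu}\le\frac{\beta}{1-2\beta}\int_\sigma^1\frac{1+2t^3}{3t^2}\,dt\le\frac8{75}\left(\frac1\sigma-\sigma^2\right).
\]
Inserting this into $\xi=4\mu_R^2/\mu^2-1$ and Eq.~(\ref{mid}) gives an upper bound on $\varepsilon$ for $\sigma\ge2/5$:
\begin{center}
\begin{tabular}{c|ccccc}
$\sigma$ & 1 & 3/4 & 3/5 & 1/2 & 2/5\\ \hline
$\varepsilon/\varepsilon_R\le$ & 1 & 1.251 & 1.533 & 1.889 & 2.708
\end{tabular}
\end{center}
This bound is convex in the volume fraction $v=\sigma^3$, since $v^{-1/3}-v^{2/3}$ is convex and $\varepsilon$ is a convex increasing function of $1-\mu_R/\mu$. The trapezoidal rule in $v$ therefore overestimates its integral. Using $\varepsilon\le15\varepsilon_R/4$ for $\sigma<2/5$, we find
\[
\bar\varepsilon/\varepsilon_R\le0.651+0.287+0.156+0.141+0.240=1.475<\tfrac32 .
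\]
This contradicts $\bar\varepsilon=3\varepsilon_R/2$ and proves Eq.~(\ref{lower}).

\end{document}
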